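\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[small]{titlesec}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\slot}{{\diamond}}
\newcommand{\lab}[1]{\underline{#1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ff}{\mathsf{f}}

\title{A direct proof that a POP class has a regular insertion encoding exactly when it is bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bean, Nadeau, Pantone, and Ulfarsson that the permutations avoiding a partially ordered pattern (POP) have a regular insertion encoding if and only if the POP has height at most two. The proof works from the definitions and quotes no other result. For height at most two we write down the automaton, and for larger height a single permutation rules out any proposed automaton.
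\end{abstract}

\section{Introduction}

A \emph{permutation} of size $n \geq 1$ is a word $\pi = \pi(1)\cdots\pi(n)$ in which each of $1, \ldots, n$ appears once. A \emph{partially ordered pattern (POP)} of size $k \geq 1$ is a partial order $P$ on $\{1, \ldots, k\}$. We write $\prec$ for the strict order of $P$ and keep $<$ for the order of the integers. An \emph{occurrence} of $P$ in $\pi$ is a subword $\pi(i_1)\cdots\pi(i_k)$, with $i_1 < \cdots < i_k$, such that $\pi(i_p) < \pi(i_q)$ whenever $p \prec q$. We say that the entry $\pi(i_p)$ \emph{plays} $p$. For example, if the relations of $P$ are $1 \prec 2$ and $3 \prec 2$, then $352$ is an occurrence of $P$ in $31524$, while $42135$ has no occurrence.

The permutations with no occurrence of $P$ are said to \emph{avoid} $P$, and they form the \emph{POP class} $\Av(P)$. Both $P$ and $\Av(P)$ are called \emph{bipartite} if $P$ has height at most two, that is, if it has no chain $a \prec b \prec c$.

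POPs originate in work of Kitaev~\cite{Kit}. Gao and Kitaev~\cite{GK} enumerated many POP classes, and Kitaev and Pyatkin~\cite{KP} concentrated on the bipartite ones. Bean, Nadeau, Pantone, and Ulfarsson~\cite{BNPU} then showed that every bipartite POP class has a rational generating function, as a consequence of the following theorem about the insertion encoding of Albert, Linton, and Ru\v{s}kuc~\cite{ALR}.

\begin{theorem}[\cite{BNPU}]
\label{theorem:main}
For every POP $P$, the class $\Av(P)$ has a regular insertion encoding if and only if $P$ is bipartite.
\end{theorem}

The proof in~\cite{BNPU} is a brief deduction from three other results. The first describes the basis of $\Av(P)$ in terms of the linear extensions of $P$. The second is the criterion of~\cite{ALR} that a finitely based class has a regular insertion encoding exactly when its basis meets each of four classes of juxtapositions. The third gives the bases of those four classes, by a method of Atkinson~\cite{Atk}. Most of the work lies in the criterion. It combines the Erd\H{o}s--Szekeres theorem with the theorem that a finitely based class with boundedly many slots has a regular encoding. Vatter~\cite{Vat} reproved the latter by showing that every long configuration has an entry whose deletion does not affect its continuations, and Bean, Bell, and Ollson~\cite{BBO} extended it to Cayley permutations using tilings.

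In Section~\ref{section:proof} we prove Theorem~\ref{theorem:main} without any of these results. The insertion encoding adds entries in increasing order, so a relation $p \prec q$ says only that the entry playing $p$ arrives before the entry playing $q$. An automaton can therefore check an occurrence of $P$ while forgetting every value, and there is no need to convert $P$ into a set of classical patterns.

Several of the ideas we use have earlier sources. The division of a bipartite poset into two levels and the use of a three-element chain come from~\cite{BNPU}. Bounds on the number of slots, and alternations as the obstruction to them, come from~\cite{ALR}; our way of choosing entries from an alternation also appears in~\cite[Section~3]{BBO}. The closest precedent for our automaton is the use of nondeterminism to pass to subpermutations in~\cite{AAR} and~\cite{ALR}. The subset construction and the pumping argument, both of which we write out, are those of Rabin and Scott~\cite{RS}.

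\section{Regularity Is Equivalent to Height at Most Two}
\label{section:proof}

We begin by recalling the insertion encoding~\cite{ALR}. Let $\pi$ have size $n$ and let $0 \leq t \leq n$. The $t$th \emph{configuration} of $\pi$ is obtained by replacing each maximal block of adjacent entries greater than $t$ with a \emph{slot} $\slot$. The configurations begin with $\slot$ and end with $\pi$. Step $t$ changes one slot, say the $i$th from the left, in one of four ways, each named by a letter:
\begin{equation}
\label{equation:moves}
\mm_i\colon\ \slot \to \slot\, t\, \slot, \qquad
\lf_i\colon\ \slot \to t\, \slot, \qquad
\rr_i\colon\ \slot \to \slot\, t, \qquad
\ff_i\colon\ \slot \to t.
\end{equation}
These $n$ letters form the \emph{insertion encoding} of $\pi$. Conversely, if the letters of a word can be applied in turn, starting from $\slot$ and leaving no slot, then the word is the encoding of the permutation that it builds. A class has a \emph{regular insertion encoding} if the set of encodings of its members is the language of a deterministic finite automaton over a finite alphabet.

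We treat the two directions of Theorem~\ref{theorem:main} separately.

\begin{theorem}
\label{theorem:chain}
If $P$ has a chain $a \prec b \prec c$, then $\Av(P)$ does not have a regular insertion encoding.
\end{theorem}

\begin{proof}
Suppose that an automaton with $n$ states accepts exactly the encodings of $\Av(P)$. Form a permutation $\pi$ of size $2n+1$ with the \emph{low} entries $1, \ldots, n$ in the even positions and the \emph{high} entries $n+1, \ldots, 2n+1$ in the odd positions. Make the low entries decrease if $a < b$ and increase otherwise, so that no two of them can play $a$ and $b$. Make the high entries decrease if $b < c$ and increase otherwise, so that no two of them can play $b$ and $c$. In an occurrence of $P$, if $b$ is played by a low entry then so is $a$, and if $b$ is played by a high entry then so is $c$. Hence $\pi$ avoids $P$, and its encoding is accepted.

The $n$th configuration of $\pi$ has $n+1$ slots, so the first $n$ letters of the encoding are all $\mm$'s. Two of the prefixes of lengths $0, \ldots, n$ lead to the same state, so we can delete some of these $\mm$'s and still have an accepted word. This is impossible: an $\mm$ adds a slot and an $\ff$ removes one, so every encoding has exactly one more $\ff$ than it has $\mm$'s.
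\end{proof}

For example, take the chain $2 \prec 4 \prec 1$ and $n = 3$. The low entries decrease and the high entries increase, so $\pi = 4352617$, with encoding $\mm_1\mm_1\mm_1\ff_1\ff_1\ff_1\ff_1$.

\begin{theorem}
\label{theorem:automaton}
If $P$ is bipartite, then $\Av(P)$ has a regular insertion encoding.
\end{theorem}

\begin{proof}
Let $P$ have size $k$. We first show that every configuration of a permutation in $\Av(P)$ has at most $k$ slots. Suppose that the $t$th configuration of $\pi$ has more. For $p = 1, \ldots, k$, choose the entry just after the $p$th slot if $p$ is minimal in $P$, and an entry from the block that this slot replaces otherwise. The chosen entries run from left to right, and the $p$th is at most $t$ exactly when $p$ is minimal. Since $P$ is bipartite, $p \prec q$ implies that $p$ is minimal and $q$ is not. The chosen entries are therefore an occurrence of $P$.

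We now build an automaton on the letters with subscripts at most $k$. A \emph{sketch} is a word made of at most $k$ slots and some of the \emph{labels} $\lab{1}, \ldots, \lab{k}$, with no label repeated. There are finitely many sketches. A letter acts on a sketch as in~\eqref{equation:moves}, except that in place of $t$ we may write
\begin{itemize}
\item nothing, or
\item a label $\lab{q}$, provided that $\lab{p}$ is already present for every $p \prec q$.
\end{itemize}
A move is allowed only if the slot it names exists and the result is again a sketch. Let $S(w)$ be the set of sketches that can be reached from $\slot$ by reading the word $w$. For a letter $x$, the set $S(wx)$ depends only on $S(w)$ and $x$. Thus the sets of sketches are the states of a deterministic finite automaton that is in state $S(w)$ after reading $w$. Let a state be accepting if it contains the empty sketch and does not contain $\lab{1}\,\lab{2}\cdots\lab{k}$.

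The slots evolve in the same way whatever we write. Hence $S(w)$ contains the empty sketch exactly when $w$ encodes a permutation $\pi$ whose configurations have at most $k$ slots. For such a word, a reading of $w$ attaches distinct labels to some entries of $\pi$, and the final sketch lists these labels from left to right. Because entries arrive in increasing order, the only constraint is that if an entry carries $\lab{q}$, then a smaller entry carries $\lab{p}$ for every $p \prec q$. The readings that end in $\lab{1}\,\lab{2}\cdots\lab{k}$ are therefore precisely the occurrences of $P$ in $\pi$. So the automaton accepts exactly the encodings of those members of $\Av(P)$ whose configurations have at most $k$ slots. By the first paragraph, these are all the members of $\Av(P)$.
\end{proof}

To see the sketches in an example, return to the POP with relations $1 \prec 2$ and $3 \prec 2$. The last row below is the reading that finds the occurrence $352$ in $31524$.
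\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
\text{letter} & & \mm_1 & \mm_2 & \ff_1 & \ff_2 & \ff_1 \\ \hline
\text{configuration} & \slot & \slot\,1\,\slot & \slot\,1\,\slot\,2\,\slot & 3\,1\,\slot\,2\,\slot & 3\,1\,\slot\,2\,4 & 3\,1\,5\,2\,4 \\
\text{sketch} & \slot & \slot\,\slot & \slot\,\slot\,\lab{3}\,\slot & \lab{1}\,\slot\,\lab{3}\,\slot & \lab{1}\,\slot\,\lab{3} & \lab{1}\,\lab{2}\,\lab{3}
\end{array}
\]
The label $\lab{2}$ becomes available only after $\lab{1}$ and $\lab{3}$ have both been written.

With Theorems~\ref{theorem:chain} and~\ref{theorem:automaton}, the proof of Theorem~\ref{theorem:main} is complete.

The automaton also gives the generating function of a bipartite POP class. Let $M$ be the matrix whose entries count the letters leading from one state to another, and let $u$ and $v$ be the indicator vectors of the initial state and of the accepting states. Then $\Av(P)$ has $u^{T}M^{n}v$ permutations of size $n$, so its generating function is the rational function $u^{T}(I - zM)^{-1}v$.

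\end{document}
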